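\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{colonequals}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\He}{\operatorname{He}}

\title{A Short Proof that One Hermite Threshold\\ Beats Krivine's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a single planar rounding scheme, whose boundary is the graph of a small multiple of the fifth Hermite polynomial, improves Krivine's bound on Grothendieck's constant.  This statement was conjectured by Braverman, Makarychev, Makarychev and Naor in 2011 and first proved by Heilman in 2026.  Our proof is self-contained.  It consists of an exact integral formula for the correlation function of the scheme, one use of Rouch\'e's theorem, and one use of dominated convergence.
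\end{abstract}

\maketitle

\section{Introduction}

The real Grothendieck constant $K_G$ is the least number $K$ for which
\[
\sum_{i=1}^m\sum_{j=1}^n a_{ij}\langle x_i,y_j\rangle
\leq K\max_{\epsilon_i,\delta_j\in\{-1,1\}}\sum_{i=1}^m\sum_{j=1}^n a_{ij}\epsilon_i\delta_j
\]
holds for all real matrices $(a_{ij})$ and all unit vectors $x_1,\ldots,x_m,y_1,\ldots,y_n$ in a real Hilbert space.  Its finiteness is Grothendieck's inequality \cite{groth53}; see \cite{pisier12} for a survey.

Krivine \cite{krivine77} proved that $K_G\leq\frac{\pi}{2\log(1+\sqrt2)}\approx1.7822$ and conjectured that equality holds.  Braverman, Makarychev, Makarychev and Naor \cite{braverman13} showed that the inequality is strict.  Explicit improvements followed in 2026, among them \cite{heilman26,li26,saha26}, and the computer-assisted work \cite{hjm26} gives $1.773\leq K_G\leq1.7799$.  The present paper concerns the rounding scheme with which Krivine's bound was first broken.

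\subsection{Krivine Rounding Schemes}

\begin{definition}[\textbf{Krivine rounding scheme}, {\cite[Definition 2.1]{braverman13}}]\label{kdef}
Let $f,g\colon\R^k\to\{-1,1\}$ be measurable and odd (almost everywhere).  With $G_1,G_2$ independent standard Gaussian vectors in $\R^k$, put
\begin{equation}\label{hdef}
H_{f,g}(t)\colonequals\E\left[f\Big(\frac{G_1}{\sqrt2}\Big)\,g\Big(\frac{tG_1+\sqrt{1-t^2}\,G_2}{\sqrt2}\Big)\right],\qquad\forall\,t\in(-1,1).
\end{equation}
This is an odd analytic function of $t$.  The pair $\{f,g\}$ is a \textbf{Krivine rounding scheme} if $H_{f,g}$ has an inverse $H_{f,g}^{-1}(z)=\sum_{n\text{ odd}}\widehat a_nz^n$ near the origin, and some $c=c(f,g)>0$ satisfies
\begin{equation}\label{cdef}
\sum_{n\text{ odd}}|\widehat a_n|\,c^n=1.
\end{equation}
\end{definition}

The interest of this definition is that every such pair gives $K_G\leq1/c(f,g)$ \cite[Corollary 2.3]{braverman13}.

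\begin{example}\label{signex}
For $k=1$ and $f=g=\sgn$, the classical arcsine identity says $H_{f,g}(t)=\frac2\pi\arcsin t$.  Then \eqref{cdef} reads $\sinh(\pi c/2)=1$, whose solution $c=\frac2\pi\log(1+\sqrt2)$ is the reciprocal of Krivine's bound.
\end{example}

\subsection{The Conjecture of \texorpdfstring{\cite{braverman13}}{Braverman-Makarychev-Makarychev-Naor}}

For any $\eta\in\R$ and $(x_1,x_2)\in\R^2$, let
\begin{equation}\label{fdef}
f_\eta(x_1,x_2)\colonequals\sgn\big(x_2-\eta h_5(x_1)\big),
\qquad
h_5(x)\colonequals\frac{4x^5-20x^3+15x}{2\pi^{1/4}\sqrt{15}},
\end{equation}
with $\sgn(0)\colonequals1$.  The algorithm of \cite{braverman13} rounds with $f_\eta$ only with a small probability $p$, and it uses the half plane $f_0$ otherwise.  Its authors expected that this mixing could be dropped.

\begin{conj}[{\cite[Conjecture 5.5]{braverman13}}]\label{conj0}
If $\eta>0$ is small enough, then $\{f_\eta,f_\eta\}$ is a Krivine rounding scheme and $c(f_\eta,f_\eta)>\frac2\pi\log(1+\sqrt2)$.
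\end{conj}

Heilman proved Conjecture \ref{conj0} in \cite[Theorem 1.6]{heilman26}.  For a related pair built from the third Hermite polynomial, computer-assisted proofs that no mixing is needed appear in \cite{heilman26} and in \cite[Theorem 1.2]{li26}.

\subsection{Our Contribution}

We give a shorter proof of Heilman's theorem, in the following asymptotic form (which can also be read off from \cite[Section 8]{heilman26}).

\begin{theorem}[Main]\label{mainthm}
The pair $\{f_\eta,f_\eta\}$ is a Krivine rounding scheme for every small enough $\eta>0$, and
\[
c(f_\eta,f_\eta)=\frac2\pi\log(1+\sqrt2)+\frac{800\sqrt2}{\pi^2}\,\eta^4+o(\eta^4)\qquad\text{as }\eta\downarrow0.
\]
In particular, Conjecture \ref{conj0} is true.
\end{theorem}

No estimate from \cite{braverman13} or \cite{heilman26} is assumed, and every computation is done by hand.  The degree three pair is covered by the same argument; see Remark \ref{d3rk}.  We do not track the size of the $o(\eta^4)$ term, so the separate numerical bounds on $K_G$ in \cite{heilman26} are not reproved here.

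\subsection{Contrast with Previous Approaches}

Our outline is that of \cite{braverman13,heilman26}: expand the correlation function $H$ in a parameter $q$ proportional to $\eta^2$, invert it, and compare the absolute sum \eqref{cdef} with the corresponding alternating sum.  If the coefficients of $H^{-1}$ alternated in sign, then $c$ would equal $H(i)/i$, which exceeds Krivine's value by a multiple of $q^2$.  The difficulty is that the coefficients themselves move at the larger order $q$, so those with the wrong sign could cancel this gain.  Our proof is shorter in three places.

\begin{itemize}
\item \emph{The wrong signs.}  In \cite[Lemma 5.1]{heilman26} the coefficients are split at two indices of order $\log(1/q)/\log\log(1/q)$, and the resulting ranges are treated with Stirling's formula and tail bounds.  We use no cutoff.  The inequality $1-2x\geq-x^2$ shows that the wrong-signed parts, divided by $q^2$, have a fixed summable majorant, and dominated convergence finishes the job (Lemma \ref{signlemma}).

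\item \emph{The expansion of $H$.}  In \cite{heilman26} the term of order $q$ comes from a two-variable Taylor expansion, and the term of order $q^2$ at $i$ is imported from a separate calculation in \cite[Theorem 4.4]{braverman13}.  Here both terms, with their error bounds, come from applying $e^{-w}=1-w+O(|w|^2)$ to one exact formula (Lemma \ref{formula}).

\item \emph{The point of evaluation.}  We evaluate the absolute sum at $H(i)/i$, where the alternating sum is exactly $1$.  This removes the second order expansion of the inverse in \cite[Lemma 6.1]{heilman26}, as well as the separate argument that \eqref{cdef} has a solution.
\end{itemize}

Several ingredients are borrowed.  The identity $H^{-1}(H(i))=i$ is used in a similar way in \cite[Lemma 2.4]{braverman13}, and the moments $4653$ and $49$ below are those of \cite[Lemma 4.1]{braverman13}.  The first order expansions \eqref{hexp} and \eqref{bexp} are due to Heilman \cite[Lemmas 3.2 and 4.1]{heilman26}.  Applying Rouch\'e's theorem to $H\circ\sin$ is a device from the computer-assisted arguments in \cite[Section 16]{heilman26} and \cite[Section 4.1]{li26}.

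\section{Notation and Normalization}

Throughout, $L\colonequals\log(1+\sqrt2)=0.881\ldots$, so that $\sin(iL)=i$, and $S\colonequals\{z\in\C\colon|\Re z|<1\}$.  On $S$ we take the principal branches of $\arcsin z$ and $\sqrt{1-z^2}$.  Define the Hermite polynomials $\He_n$ by $e^{sx-s^2/2}=\sum_{n\geq0}\He_n(x)s^n/n!$, and set
\[
P(x)\colonequals\frac{\He_5(x)}{\sqrt{5!}}=\frac{x^5-10x^3+15x}{\sqrt{120}}=\pi^{1/4}h_5\Big(\frac{x}{\sqrt2}\Big),
\qquad
q\colonequals\frac{2\eta^2}{\sqrt\pi}.
\]
For $t\in(-1,1)$, let $(X,Y)$ and $(X',Y')$ be independent pairs of standard Gaussians, each pair having correlation $t$.  Write $U\colonequals P(X)$ and $V\colonequals P(Y)$.  By \eqref{hdef} and \eqref{fdef}, for $\eta\geq0$,
\begin{equation}\label{hqdef}
H_q(t)\colonequals\frac\pi2H_{f_\eta,f_\eta}(t)=\frac\pi2\,\E\big[\sgn(X'-\sqrt q\,U)\,\sgn(Y'-\sqrt q\,V)\big].
\end{equation}

To allow complex correlations, we use the quadratic form
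\begin{equation}\label{qform}
Q_z(x,y)\colonequals x^2+\frac{(y-zx)^2}{1-z^2}=\frac{(x+y)^2}{2(1+z)}+\frac{(x-y)^2}{2(1-z)},\qquad\forall\,z\in S,\ x,y\in\R.
\end{equation}
Both $1/(1+z)$ and $1/(1-z)$ have positive real part.  Hence $\Re Q_z(x,y)\geq\kappa(x^2+y^2)$, where $\kappa>0$ can be chosen uniformly for $z$ in a compact subset of $S$.  Define
\[
\E_z[F(X,Y)]\colonequals\frac{1}{2\pi\sqrt{1-z^2}}\iint_{\R^2}F(x,y)\,e^{-Q_z(x,y)/2}\,dx\,dy.
\]
For real $z=t$ this is the usual expectation.  If $F$ depends holomorphically on $z\in S$ and is bounded by a polynomial in $(x,y)$, locally uniformly in $z$, then $\E_z[F(X,Y)]$ is holomorphic on $S$.  Finally, put
\[
W\colonequals\frac{V-zU}{\sqrt{1-z^2}},\qquad\text{so that}\qquad U^2+W^2=Q_z(U,V).
\]

\section{An integral formula for \texorpdfstring{$H$}{H}}

\begin{lemma}[Integral formula]\label{formula}
For every $q\geq0$, the function $H_q$ extends holomorphically to $S$, where
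\begin{equation}\label{exact}
H_q(z)=\arcsin z+\int_0^q\!\!\int_0^1\E_z\Big[UW\,e^{-r(U^2+s^2W^2)/2}\Big]\,ds\,dr.
\end{equation}
Consequently, as $q\downarrow0$, uniformly on compact subsets of $S$,
\begin{equation}\label{taylor}
H_q(z)=\arcsin z+q\,\E_z[UW]-\frac{q^2}{12}\,\E_z\big[3U^3W+UW^3\big]+O(q^3).
\end{equation}
\end{lemma}

\begin{proof}
First let $z=t\in(-1,1)$.  For $a,b\in\R$, put $G(a,b)\colonequals\E[\sgn(X'-a)\sgn(Y'-b)]$ and $w\colonequals(b-ta)/\sqrt{1-t^2}$.  Let $\varphi$ be the standard Gaussian density.  Given $X'=a$, the variable $Y'$ is Gaussian with mean $ta$ and variance $1-t^2$, so $\sgn(Y'-b)$ has conditional mean $-2\int_0^w\varphi$.  Therefore
\[
\partial_aG(a,b)=4\varphi(a)\int_0^w\varphi(u)\,du=\frac2\pi\,w\int_0^1e^{-(a^2+s^2w^2)/2}\,ds,
\]
which is bounded and continuous.  By \eqref{hqdef}, $H_{\varepsilon^2}(t)=\frac\pi2\E[G(\varepsilon U,\varepsilon V)]$ for $\varepsilon\geq0$.  Since $G$ is symmetric and $(U,V)$ has the same law as $(V,U)$, the two terms in the chain rule have equal expectations, and
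\[
\frac{d}{d\varepsilon}H_{\varepsilon^2}(t)=\pi\,\E\big[U\,\partial_aG(\varepsilon U,\varepsilon V)\big]
=2\varepsilon\int_0^1\E_t\Big[UW\,e^{-\varepsilon^2(U^2+s^2W^2)/2}\Big]\,ds.
\]
Integrate in $\varepsilon$, substitute $r=\varepsilon^2$, and recall from Example \ref{signex} that $H_0=\arcsin$.  This gives \eqref{exact} for real $z$.

Now let $z\in S$ and $0\leq s\leq1$.  Then
\[
\Re(U^2+s^2W^2)=(1-s^2)U^2+s^2\,\Re Q_z(U,V)\stackrel{\eqref{qform}}{\geq}0.
\]
So the exponential in \eqref{exact} has modulus at most $1$, and the right side of \eqref{exact} is holomorphic on $S$.  It is the desired extension.  To get \eqref{taylor}, insert into \eqref{exact} the bound $|e^{-\xi}-1+\xi|\leq|\xi|^2/2$, valid for $\Re\xi\geq0$, and integrate in $s$ and $r$.
\end{proof}

The terms of \eqref{taylor} are computed from standard Hermite moments.

\begin{lemma}[Hermite moments]\label{moments}
Let
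\[
m(z)\colonequals\sum_{k=0}^5\binom5k^2\binom{2k}kz^{2k}=1+50z^2+600z^4+2000z^6+1750z^8+252z^{10}.
\]
Then, for all $z\in S$, we have $\E_z[U^2]=1$, $\E_z[UV]=z^5$, and
\[
\E_z[U^2V^2]=m(z),\qquad\E_z[U^4]=m(1),\qquad\E_z[U^3V]=\E_z[UV^3]=z^5m(1).
\]
\end{lemma}

\begin{proof}
By analytic continuation we may take $z=t$ real.  We also allow $t=1$, meaning $Y=X$.  Comparing coefficients in $\E[e^{sX-s^2/2}e^{rY-r^2/2}]=e^{tsr}$ gives
\begin{equation}\label{cov}
\E[\He_j(X)\He_k(Y)]=\delta_{jk}\,k!\,t^k,\qquad\forall\,j,k\geq0.
\end{equation}
Hence $\E[U^2]=1$, and $\E[F(X)V]=t^5\,\E[F(X)U]$ for each polynomial $F$.  Next, the coefficient of $s^5r^5$ in $e^{sx-s^2/2}e^{rx-r^2/2}=e^{sr}e^{(s+r)x-(s+r)^2/2}$ gives $P^2=\sum_{k=0}^5\binom5k\He_{2k}/k!$.  So \eqref{cov} yields $\E[U^2V^2]=m(t)$, and the case $t=1$ yields $\E[U^4]=m(1)$.  The remaining identities follow from the choices $F=P$ and $F=P^3$, and from symmetry.
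\end{proof}

\begin{lemma}[Expansion of $H_q$]\label{expansion}
As $q\downarrow0$, uniformly on compact subsets of $S$,
\begin{equation}\label{hexp}
H_q(z)=\arcsin z-q\,\frac{z-z^5}{\sqrt{1-z^2}}+O(q^2).
\end{equation}
Moreover, $\gamma_q\colonequals H_q(i)/i$ is real, and
\begin{equation}\label{gain}
\gamma_q=L+100\sqrt2\,q^2+O(q^3).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{moments}, $\E_z[UW]=(z^5-z)/\sqrt{1-z^2}$ and $\E_z[U^3W]=m(1)\,\E_z[UW]$.  The first identity and \eqref{taylor} give \eqref{hexp}.  Both expressions vanish at $z=i$, while
\[
2\sqrt2\;\E_i[UW^3]=\E_i\big[UV^3-3iU^2V^2-3U^3V+iU^4\big]=-i\big(m(1)+3m(i)\big).
\]
Since $m(1)+3m(i)=4653+3\cdot49=4800$ and $\arcsin i=iL$, \eqref{gain} follows from \eqref{taylor}.  Finally, $H_q$ is odd and real on $(-1,1)$, so it maps the imaginary axis into itself.
\end{proof}

From now on, $q>0$ is small enough that $0<\gamma_q\leq0.89$.

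\section{The inverse function}

\begin{lemma}[Expansion of the inverse]\label{inverse}
For all small $q$, the function $H_q$ is invertible near the origin, and its inverse $B_q$ extends holomorphically to the disk $|z|<0.9$.  Uniformly on this disk,
\begin{equation}\label{bexp}
B_q(z)=\sin z+q(\sin z-\sin^5z)+O(q^2).
\end{equation}
Moreover, $B_q(i\gamma_q)=i$.
\end{lemma}

\begin{proof}
The sine function maps the closed unit disk into $S$.  Indeed, let $\zeta=x+iy$ with $|\zeta|\leq1$.  If $x=0$ then $\Re\sin\zeta=0$, and otherwise
\[
(\Re\sin\zeta)^2=\sin^2x\cosh^2y<x^2e^{y^2}\leq(1-y^2)e^{y^2}\leq1.
\]
So \eqref{hexp} gives, uniformly for $|\zeta|\leq1$,
\begin{equation}\label{sincoord}
H_q(\sin\zeta)=\zeta-q\,u(\zeta)+O(q^2),\qquad u(\zeta)\colonequals\frac{\sin\zeta-\sin^5\zeta}{\cos\zeta}.
\end{equation}
For small $q$ we thus have $|H_q(\sin\zeta)-\zeta|<0.1$ on the unit circle.  By Rouch\'e's theorem, for each $|z|<0.9$ the equation $H_q(\sin\zeta)=z$ has exactly one solution $\zeta(z)$ in the open unit disk, counting multiplicity.  As this solution is unique and simple, it is holomorphic in $z$.  Uniqueness also shows that $\zeta(0)=0$ and $\zeta(i\gamma_q)=iL$.  Therefore $B_q(z)\colonequals\sin\zeta(z)$ inverts $H_q$ near the origin, and $B_q(i\gamma_q)=i$.

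By \eqref{sincoord}, $\zeta(z)=z+q\,u(\zeta(z))+O(q^2)$.  Since $u$ is bounded and Lipschitz on the closed unit disk, we get first $\zeta(z)=z+O(q)$ and then $\zeta(z)=z+q\,u(z)+O(q^2)$.  Taking sines proves \eqref{bexp}.
\end{proof}

\section{The absolute coefficient sum at \texorpdfstring{$\gamma_q$}{gamma}}

Like $H_q$, the function $B_q$ is odd with real Taylor coefficients.  We build the expected alternation of signs into the notation, writing
\begin{equation}\label{adef}
B_q(z)=\sum_{n\text{ odd}}(-1)^{(n-1)/2}\alpha_n(q)z^n,
\qquad
A_q(t)\colonequals\sum_{n\text{ odd}}|\alpha_n(q)|\,t^n,\quad\forall\,0\leq t<0.9.
\end{equation}
A coefficient has the wrong sign when $\alpha_n(q)<0$.  Let $\alpha_n^-(q)\colonequals\max(-\alpha_n(q),0)$.

\begin{lemma}[Wrong signs are negligible]\label{signlemma}
As $q\downarrow0$, we have $1\leq A_q(\gamma_q)\leq1+o(q^2)$.
\end{lemma}

\begin{proof}
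The identity $B_q(i\gamma_q)=i$ says that $\sum_{n\text{ odd}}\alpha_n(q)\gamma_q^n=1$.  Hence
\begin{equation}\label{excess}
0\leq A_q(\gamma_q)-1=2\sum_{n\text{ odd}}\alpha_n^-(q)\,\gamma_q^n\leq2\sum_{n\text{ odd}}\alpha_n^-(q)\,(0.89)^n.
\end{equation}
The Taylor coefficients of $\sin z$ are bounded in modulus by those of $e^z$, so the coefficients of both $\sin z$ and $\sin^5z$ are bounded by those of $e^{5z}$.  Apply Cauchy's estimate to the error term in \eqref{bexp}.  We obtain a constant $C$ such that, for all small $q$ and all odd $n$,
\begin{equation}\label{lower}
\alpha_n(q)\geq\frac{1-2q\,5^n}{n!}-\frac{Cq^2}{(0.9)^n}.
\end{equation}
In particular, for each fixed $n$ we have $\alpha_n^-(q)=0$ once $q$ is small enough.  Also, \eqref{lower} and the inequality $1-2x\geq-x^2$, with $x=q5^n$, give
\[
\frac{\alpha_n^-(q)}{q^2}\,(0.89)^n\leq\frac{25^n}{n!}+C\Big(\frac{0.89}{0.9}\Big)^n.
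\]
This majorant is summable and does not depend on $q$.  By the Dominated Convergence Theorem, the last sum in \eqref{excess} is $o(q^2)$.
\end{proof}

\section{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The function $A_q$ is continuous and strictly increasing on $[0,\gamma_q]$, with $A_q(0)=0$ and $A_q(\gamma_q)\geq1$.  So $A_q(t_q)=1$ for a unique $t_q\in(0,\gamma_q]$.  Since $A_q(t)/t$ is nondecreasing by \eqref{adef}, we have $1/t_q\leq A_q(\gamma_q)/\gamma_q$.  That is,
\[
\frac{\gamma_q}{A_q(\gamma_q)}\leq t_q\leq\gamma_q.
\]
Lemma \ref{signlemma} then gives
\[
t_q=\gamma_q+o(q^2)\stackrel{\eqref{gain}}{=}L+100\sqrt2\,q^2+o(q^2).
\]
By \eqref{hqdef}, $H_{f_\eta,f_\eta}^{-1}(z)=B_q(\pi z/2)$, so \eqref{cdef} is the equation $A_q(\pi c/2)=1$.  Therefore $\{f_\eta,f_\eta\}$ is a Krivine rounding scheme with $c(f_\eta,f_\eta)=2t_q/\pi$.  Substituting $q^2=4\eta^4/\pi$,
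\[
\boxed{c(f_\eta,f_\eta)=\frac2\pi\log(1+\sqrt2)+\frac{800\sqrt2}{\pi^2}\,\eta^4+o(\eta^4).}\qedhere
\]
\end{proof}

\begin{remark}[Degree three]\label{d3rk}
Let $h_3(x)\colonequals(2x^3-3x)/(\pi^{1/4}\sqrt3)$, and consider the pair $f(x)=\sgn(x_2-\eta h_3(x_1))$, $g(x)=\sgn(x_2+\eta h_3(x_1))$ studied in \cite{heilman26,li26}.  Take $P\colonequals\He_3/\sqrt{3!}$, $U\colonequals P(X)$ and $V\colonequals-P(Y)$.  The map $(X,Y)\mapsto(-Y,-X)$ preserves the law of $(X,Y)$ and exchanges $U$ with $V$, so Lemma \ref{formula} is unchanged.  In Lemma \ref{moments}, $z^5$ becomes $-z^3$, which again equals $i$ at $z=i$, and $m(z)$ becomes $1+18z^2+54z^4+20z^6$.  Now $m(1)+3m(i)=144$, so $\gamma_q=L+3\sqrt2\,q^2+O(q^3)$.  The term of order $q$ in \eqref{bexp} becomes $\sin z+\sin^3z$, so \eqref{lower} still holds.  The rest of the proof applies word for word: for small $\eta>0$ the pair $\{f,g\}$ is a Krivine rounding scheme, and
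\[
c(f,g)=\frac2\pi\log(1+\sqrt2)+\frac{24\sqrt2}{\pi^2}\,\eta^4+o(\eta^4).
\]
\end{remark}

\end{document}
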